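# The isomorphic classification of variable Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the variable Lebesgue spaces $L^{p(\cdot)}$ over atomless standard measure spaces up to Banach space isomorphism, for arbitrary measurable exponents $1\le p(\cdot)<\infty$. We also determine when one such space is isomorphic to a complemented subspace of another. The answers are expressed by a measure class and a multiplicity function. For example, $L^{2+t}(0,1)$ is isomorphic to its square, while $L^{1+t}(0,1)$ is not. We prove that a separable $L^{q(\cdot)}$ contains a copy of $L_r$, $2<r<\infty$, only if $q=r$ on a set of positive measure, which solves a problem of Flores, Hernández, Ruiz and Sanchiz. Finally, $L^{p(\cdot)}$ has an unconditional basis exactly when it is reflexive.

## 1. Introduction

Let $(\Omega,\mu)$ and $(T,\nu)$ be standard Borel spaces with nonzero atomless $\sigma$-finite measures, for instance open subsets of $\mathbb R^d$. An *exponent* is a Borel function $p:\Omega\to[1,\infty)$, with essential bounds $p^-$ and $p^+$. The real space $L^{p(\cdot)}$ has modular and norm
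$$\rho(f)=\int|f|^{p}\,d\mu,\qquad \|f\|=\inf\{c>0:\rho(f/c)\le1\}.$$
Throughout, $q$ denotes an exponent on $T$, and $r'=r/(r-1)$.

### Previous results

Hernández, Ruiz and Sanchiz [HRS] determined when the inclusion $L^{p(\cdot)}\subset L^{q(\cdot)}$ is an isomorphism on the span of some disjoint sequence. Their work belongs to the study of how much of the exponent is visible in the Banach space. The following are the strongest results on that question known to me.

- For bounded $p$, Hernández and Ruiz [HR] determined which $\ell_r$ embed in $L^{p(\cdot)}$. Ansorena and Bello [AB] determined the complemented subsymmetric basic sequences. Consequently the essential range of $p$, apart from the point $2$, is an isomorphic invariant.
- Hernández and Kalton [HK, §8], improving [K], proved a general theorem on separable order continuous lattices $X,Y$. Under hypotheses excluding disjoint copies of $\ell_2$, if $X$ is isomorphic to a complemented subspace of $Y$, then it is lattice isomorphic to a complemented sublattice of some power $Y^N$. This gives necessary conditions for bounded exponents that stay away from $2$. It does not distinguish $Y$ from $Y^N$.
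- Unconditional wavelet bases are known under regularity assumptions on $p$; see [CHM].

The survey [FHRS, end of §2] poses the problem of deciding when a separable variable Lebesgue space contains a copy of $L_r$ for $2<r<\infty$.

### New results

Replace $\mu$ by an equivalent probability measure. Let $\lambda_p=p_*\mu$, and disintegrate $\mu=\int\mu_r\,d\lambda_p(r)$ over the level sets of $p$. Define the *multiplicity*
$$m_p(r)=\begin{cases}\text{the number of atoms of }\mu_r,&\text{if }\mu_r\text{ is purely atomic},\\ \mathfrak c,&\text{otherwise.}\end{cases}$$
Its values are ordered by $1<2<\dots<\aleph_0<\mathfrak c$. The measure class of $\lambda_p$ and the a.e. defined function $m_p$ do not depend on the probability measure chosen.

**Definition.** Write $p\preceq q$ if the following two conditions hold.

1. $\lambda_p\ll\lambda_q$ on $[1,\infty)\setminus\{2\}$.
2. There is $K<\infty$ such that, for $\lambda_p$-a.e. $r\ne2$ with $m_p(r)>m_q(r)$, both multiplicities are finite and
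$$\max(r,r')\le K,\qquad |r-2|\log\frac{m_p(r)}{m_q(r)}\le K.$$

**Theorem A.** *Suppose $q\not\equiv1$.*

*(i) $L^{p(\cdot)}$ is isomorphic to a complemented subspace of $L^{q(\cdot)}$ if and only if $p\preceq q$.*

*(ii) If also $p\not\equiv1$, then $L^{p(\cdot)}\cong L^{q(\cdot)}$ if and only if $p\preceq q$ and $q\preceq p$.*

The excluded case is elementary. If $p\not\equiv1$, then $L^{p(\cdot)}$ contains a complemented copy of $\ell_2$ (§3), whereas $L_1$ does not.

**Theorem B.** *Let $q$ be bounded and $p>2$ a.e. Then $L^{p(\cdot)}$ embeds isomorphically in $L^{q(\cdot)}$ if and only if $p\preceq q$. In particular, for $2<r<\infty$, the space $L_r$ embeds in $L^{q(\cdot)}$ if and only if $\nu\{q=r\}>0$.*

This solves the problem in [FHRS]. For unbounded $q$, the space $L^{q(\cdot)}$ contains $\ell_\infty$, and hence every separable space.

**Theorem C.** *$L^{p(\cdot)}$ has an unconditional basis if and only if $1<p^-\le p^+<\infty$.*

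The $k$-th power of $L^{p(\cdot)}$ has multiplicity $km_p$. Theorem A therefore gives the following.

**Corollary.** *$L^{p(\cdot)}$ is isomorphic to its square if and only if the restriction of $\lambda_p$ to $\{m_p<\aleph_0\}$ is concentrated on a compact subset of $(1,\infty)$. Otherwise its finite powers are pairwise non-isomorphic.*

Here are some examples.

- The exponents $1+t$ and $1/t$ on $(0,1)$ give spaces that are not isomorphic to their squares.
- The exponents $2+t$ on $(0,1)$ and $2+t_1$ on $(0,1)^2$ have the same distribution. The second space does not embed in the first.
- Mutually singular measures $\lambda_p$ with support $[3,4]$ give continuum many spaces with the same essential range, none of which embeds in another.

The square-function kernels of §4 follow ideas of [JMST] and [K], and their atomicity is a form of Kalton's representation theorem for operators on $L_r$, $r<1$. The main additional ingredients are a regularizing change of density, the localization of kernels to level sets of the exponent, and a Riesz product argument showing that multiplicity is preserved exactly near $1$ and $\infty$.

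## 2. Preliminaries

We use the following standard facts [DHHR, LT].

The map $f\mapsto fw^{-1/p}$ is a lattice isometry of $L^{p(\cdot)}(\mu)$ onto $L^{p(\cdot)}(w\mu)$. We may therefore change densities freely and assume that measures are finite. Then $p\ge q$ implies $L^{p(\cdot)}\subset L^{q(\cdot)}$ continuously.

The norm has the Fatou property, is $p^-$-convex with constant $1$, and satisfies $\|f\|\le1+\rho(f)$. The space is separable exactly when $p^+<\infty$. In that case it is order continuous and $p^+$-concave, and
$$\|f\|\le\rho(f)+\rho(f)^{1/p^+},\qquad \rho(f)\le(1+\|f\|)^{p^+}.$$
Its dual is then $L^{p'(\cdot)}$, with the usual $L_\infty$ convention where $p'=\infty$. We give duals their Luxemburg norms. The dual norm lies between this norm and twice this norm.

For an operator $A$ between Banach lattices, Krivine's inequality [LT, 1.f.14] states that
$$\Big\|\Big(\sum|Af_i|^2\Big)^{1/2}\Big\|\le K_G\|A\|\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|.\tag{2.1}$$
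In every Banach lattice, $\|(\sum|f_i|^2)^{1/2}\|\le\sqrt2\,\mathbb E\|\sum\pm f_i\|$. The reverse inequality holds up to a constant if the lattice has finite concavity [LT, 1.d.6].

Let $S=\{0,1\}^{\mathbb N}$, with Haar measure $|\cdot|$. Every atomless standard probability space is Borel isomorphic to $S$ by a measure preserving map. Let $\mathcal D_k$ be the partition of $S$ into the $2^k$ cylinders of length $k$. A *step function* is a function measurable with respect to some $\mathcal D_k$. If $p\le u$ on $E\subset S$, then $\|1_E\|\le|E|^{1/u}$.

### Models

Rokhlin's structure theorem for measurable partitions [R, §4] gives the following description. Up to null sets and a change of density, $\Omega$ is the disjoint union of
$$\{(r,l):l\in\mathbb N,\ l\le k(r)\}\quad\text{and}\quad\{m_p=\mathfrak c\}\times[0,1],\tag{2.2}$$
where $k(r)$ is the number of atoms of $\mu_r$. The measures are $\lambda_p$ times counting measure and $\lambda_p$ times Lebesgue measure. The exponent is the first coordinate. Since $\mu$ is atomless, $\lambda_p$ is atomless on $\{m_p\ne\mathfrak c\}$.

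Let $X(\lambda,m)$ be the space of this form with $k=m$ on $\{m\ne\mathfrak c\}$ and $k=0$ on $\{m=\mathfrak c\}$.

**Lemma 2.1.** *If $m\le n$, then $X(\lambda,m)$ is isometric to a $1$-complemented subspace of $X(\lambda,n)$. Moreover, $X(\lambda_p,m_p)$ is a band of $L^{p(\cdot)}$ and is isomorphic to $L^{p(\cdot)}$.*

*Proof.* Where $n\le\aleph_0$, discard coordinates. Where $m<n=\mathfrak c$, partition $[0,1]$ into $m$ intervals, average over them, and change the density. Averaging decreases the modular by Jensen's inequality. This proves the first assertion.

Over $\{m_p=\mathfrak c\}$, let $U$ and $V$ be the bands given by the continuous and discrete parts of (2.2). Let $V_\infty$ be the space of multiplicity $\aleph_0$ over this set. Then $V_\infty$ is complemented in $U$, and $V_\infty\oplus V\cong V_\infty$ by renumbering coordinates. Hence $U\oplus V\cong U$. ∎

## 3. Unconditional bases and the construction of isomorphisms

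**Lemma 3.1.** *If $p$ is bounded, then $L^{p(\cdot)}$ is lattice isometric to a space $L^{\tilde p(\cdot)}[0,1]$, where $\tilde p$ has the same essential range as $p$ and has essential oscillation at most $C/(k+1)$ on each dyadic interval of length $2^{-k}$.*

*Proof.* Choose a Borel injection $\Omega\to S$ whose odd coordinates are the binary digits of $p/(p^++1)$. This identifies $\Omega$ with $(S,\omega)$, where $\omega$ is an atomless probability measure. The oscillation of $p$ on each $I\in\mathcal D_n$ is at most $C2^{-n/2}$.

For non-null $I\in\mathcal D_n$, let $\theta_I$ be the proportion of its mass carried by its left child. Choose $\theta_I'\in2^{-n-1}\mathbb Z$ with $|\theta'_I-\theta_I|\le2^{-n-1}$. We require $\theta_I'=\theta_I$ if $\theta_I\in\{0,1\}$, and $0<\theta_I'<1$ otherwise. These proportions define a probability measure $\omega'$ with the same null cylinders as $\omega$.

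The measures $\omega_n=\sum_{I\in\mathcal D_n}\omega'(I)\,\omega(\cdot\mid I)$ satisfy $\omega_n\ll\omega$ and $\|\omega_{n+1}-\omega_n\|\le2^{-n}$. They converge in variation to $\omega'$, so $\omega'\ll\omega$. Interchanging the two measures gives $\omega\ll\omega'$. We may thus replace $\omega$ by $\omega'$.

The distribution function for the lexicographic order identifies $(S,\omega')$ with $[0,1]$. It takes cylinders of length $n$ to intervals with endpoints in $2^{-n(n+1)/2}\mathbb Z$. The oscillation on a dyadic interval of length $2^{-k}$ is therefore at most $C2^{-n/2}$ whenever $n(n+1)/2\le k$. Taking the largest such $n$ proves the lemma. ∎

**Proof of Theorem C.** Suppose $1<p^-\le p^+<\infty$, and use the model of Lemma 3.1. We apply the standard arguments of Diening and Rubio de Francia.

Let $M$ be the dyadic maximal operator. Given $\rho(f)\le1$, put $g=|f|1_{\{|f|>1\}}$ and $u=p/p^-$. For a dyadic interval $I$, let $u_I=\operatorname{ess\,inf}_Iu$. Since $\int g^u\le1$, for a.e. $x\in I$ we have
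$$\Big(\frac1{|I|}\int_Ig\Big)^{u(x)}\le\Big(\frac1{|I|}\int_Ig^u\Big)^{u(x)/u_I}\le|I|^{1-u(x)/u_I}M(g^u)(x)\le CM(g^u)(x).$$
The maximal inequality in $L_{p^-}$ gives $\rho(Mg)\le C$. As $Mf\le Mg+1$, the operator $M$ is bounded on $L^{p(\cdot)}$. The same argument applies to $L^{p'(\cdot)}$.

Take unit vectors $f\in L^{p(\cdot)}$ and $h\in L^{p'(\cdot)}$. Put $F=\sum_{k\ge0}(2\|M\|)^{-k}M^k|f|$, and define $H$ from $h$ in the same way. Then $\|F\|,\|H\|\le2$, $MF\le CF$ and $MH\le CH$. Hence $w=H/F$ is a dyadic $A_2$ weight with uniformly bounded constant.

Changes of sign $U$ in the Haar expansion are bounded on $L_2(w)$ in terms of this constant [W]. Thus
$$\Big|\int(Uf)h\Big|\le C\Big(\int f^2w\Big)^{1/2}\Big(\int h^2w^{-1}\Big)^{1/2}\le C\int FH\le C.$$
The Haar system has dense span, so it is an unconditional basis.

Conversely, a basis forces $p^+<\infty$. Suppose that $p^-=1$ and that there is an unconditional basis. We adapt the classical argument for $L_1$. For $N\ge2$, identify the band $\{p'\ge N\}$ with $L^{p(\cdot)}(S)$. Let $r_k$ be the Rademacher functions, and put $F_i=\prod_{l\le i}(1+r_{k_l})$ with $k_1<\dots<k_N$.

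Since $N(p-1)\le2$, we have $F_N^p\le4F_N$ and $\|F_N\|\le5$. Also $F_{i-1}r_k\to0$ weakly as $k\to\infty$. We can therefore choose the $k_i$ so that the differences $F_i-F_{i-1}$ are arbitrarily close to a block sequence. Then $\mathbb E\|\sum\pm(F_i-F_{i-1})\|$ is bounded independently of $N$. But it is at least $c\int\max_{i<N}F_i\ge cN/2$, a contradiction. ∎

**Lemma 3.2.** *Let $\lambda$ be atomless and concentrated on a compact subset of $(1,\infty)$. Suppose $m\ge n\ge1$ are finite valued and $|r-2|\log(m(r)/n(r))\le K$. Then $X(\lambda,m)\cong X(\lambda,n)$.*

*Proof.* Kalton and Wojtaszczyk [KW, Theorem 2.3] proved that an order continuous atomless Banach lattice $X$ with an unconditional basis is isomorphic to $X(\ell_2)$. By Theorem C, it suffices to compare the $\ell_2$-valued spaces. Their fibres over $r$ are $\ell_r^{m(r)}(\ell_2)$ and $\ell_r^{n(r)}(\ell_2)$.

Partition $\{1,\dots,m\}$ into $n$ nonempty blocks of size at most $2m/n$. Identify the Hilbert sum of the copies of $\ell_2$ in each block with $\ell_2$. The resulting map between fibres, and its inverse, have norm at most
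$$(2m/n)^{|1/r-1/2|}\le\sqrt2\,e^{K/2}.$$
These maps depend only on the pair $(m(r),n(r))$. They are therefore measurable in $r$ and define the required isomorphism. ∎

**Sufficiency in Theorem A.** If $q\not\equiv1$, then $L^{q(\cdot)}$ has a nonzero reflexive band $V$. Since $V\cong V(\ell_2)$, we get $L^{q(\cdot)}\cong L^{q(\cdot)}\oplus\ell_2$. The same holds for $p$ if $p\not\equiv1$. In both (i) and (ii), it therefore suffices to compare the bands where the exponents differ from $2$.

Assume $p\preceq q$. After passing to a band of $L^{q(\cdot)}$, we may assume $\lambda_p\sim\lambda_q$. Apply Lemma 2.1 over $\{m_p\le m_q\}$ and Lemma 3.2 over $\{m_p>m_q\}$. This gives a complemented embedding.

If also $q\preceq p$, the measures are already equivalent. The models agree over $\{m_p=m_q\}$, and Lemma 3.2 applies over each of $\{m_p>m_q\}$ and $\{m_p<m_q\}$. This gives an isomorphism. ∎

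## 4. Kernels

We shall use random colourings. Fix $N\ge2$. Give the cylinders in $\mathcal D_j$ independent uniform colours from $\{1,\dots,N\}$, and let $E_i$ be the union of those of colour $i$. For every finite atomless measure $\kappa$ on $S$,
$$\mathbb E\big|\kappa(E_1)-\kappa(S)/N\big|^2\le\kappa(S)\max_{I\in\mathcal D_j}\kappa(I)\longrightarrow0\qquad(j\to\infty).\tag{4.1}$$

Let $Z=L^{p(\cdot)}(S)$ with $p$ bounded. Let $Y=L^{q(\cdot)}(T)$ with $\nu$ finite, where we allow $q$ to take the value $\infty$. For an operator $A:Z\to Y$, define measures on $S$ by
$$\alpha_{k,t}(E)=\sum_{I\in\mathcal D_k}|A1_I(t)|^2\,\frac{|E\cap I|}{|I|}.$$
A *kernel* of $A$ is a Borel family $(\alpha_t)_{t\in T}$ of finite measures such that, for a.e. $t$,
$$\alpha_t=\text{weak}^*\text{-}\lim_{n}\sum_{k\ge n}c_{n,k}\alpha_{k,t}.$$
Here the sums are finite convex combinations with coefficients independent of $t$.

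The function $(t,x)\mapsto\alpha_t\{x\}$ is Borel, being a limit of measures of cylinders. In particular, the continuous part $\alpha_t^c$ depends measurably on $t$.

**Lemma 4.1.** *Kernels exist, and can be constructed using only levels $k$ from a prescribed infinite set. Every kernel has the following properties.*

*(a) For every bounded Borel function $f$,*
$$\Big\|\Big(\int f^2\,d\alpha_t\Big)^{1/2}\Big\|_Y\le K_G\|A\|\,\|f\|_Z.$$

*(b) For a.e. $t$, every atom $x$ of $\alpha_t$ satisfies $p(x)\ge q(t)$.*

*(c) If $p^+<2$, then $\alpha_t$ is purely atomic for a.e. $t$.*

*Proof.* Every sequence $(h_k)$ of nonnegative measurable functions has convex combinations $g_n\in\operatorname{conv}(h_n,h_{n+1},\dots)$ that converge a.e. in $[0,\infty]$ [DS, Lemma A1.1]. A diagonal argument gives coefficients that work for $h_k(t)=\alpha_{k,t}(J)$ simultaneously for all cylinders $J$.

For a step function $f$ and large $n$, put $g_{k,I}=c_{n,k}^{1/2}f1_I$ for $I\in\mathcal D_k$. Then
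$$\sum_kc_{n,k}\int f^2\,d\alpha_{k,t}=\sum_{k,I}|Ag_{k,I}(t)|^2,\qquad \sum_{k,I}g_{k,I}^2=f^2.\tag{4.2}$$
Take $f=1$. By (2.1) and the Fatou property, the limits are finite a.e., so they define measures $\alpha_t$. The same argument proves (a) for step functions. The inequality is preserved under bounded pointwise limits, so it holds for all bounded Borel functions.

For (b), fix rationals $1\le u<v$ and put $E=\{p\le u\}$. By (a),
$$\int_{\{q\ge v\}}\sup_{x\in E}\alpha_t\{x\}^{v/2}\,d\nu\le\sum_{I\in\mathcal D_k}\int_{\{q\ge v\}}\alpha_t(E\cap I)^{v/2}\,d\nu\le C2^{k(1-v/u)}.$$
Letting $k\to\infty$ proves (b).

For (c), apply (a) to $1_{E_1}$. By (4.1) and Fatou's lemma,
$$N^{-1/2}\int\alpha_t^c(S)^{1/2}\,d\nu\le C\liminf_j\mathbb E|E_1|^{1/p^+}\le CN^{-1/p^+}.$$
Let $N\to\infty$. ∎

Call an atom $x$ of $\alpha_t$ *diagonal* if $p(x)=q(t)$.

### Two test configurations

Consider $X=L^{p(\cdot)}(\Omega)$ and $Y=L^{q(\cdot)}(T)$. Let $R\subset[1,\infty)\setminus\{2\}$ be a bounded Borel set with $\lambda_p(R)>0$.

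- $R$ has **type I** if $\lambda_q(R)=0$, or if $\lambda_p\sim\lambda_q$ on $R$ and $m_q<m_p=\mathfrak c$ there.
- $R$ has **type II**, with integer parameters $m>n\ge1$, if $\lambda_p\sim\lambda_q$ on $R$ and $m_q=n<m\le m_p$ there.

To prove $p\preceq q$, it suffices to exclude type I sets and to find one constant $M$ such that, a.e. on every type II set,
$$(m/n)^{|1/r-1/2|}\le M,\qquad \max(r,r')\le M.\tag{4.3}$$
Indeed, excluding type I gives absolute continuity away from $2$. It also shows that $\{m_p>m_q\}\setminus\{2\}$ is a countable union of type II sets, up to a $\lambda_p$-null set. Letting $m\to\infty$ in (4.3) excludes $m_p=\aleph_0$ there. Taking $m=m_p$ gives the required bounds.

**Lemma 4.2.** *If there is a type I set, then $X$ has a band $Z=L^{p(\cdot)}(S)$ with the following property. For every kernel $\alpha$ of an operator $Z\to Y$, there is a Borel set $S_0$ of measure $1$ which, for a.e. $t$, contains no diagonal atom of $\alpha_t$.*

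*Proof.* If $\lambda_q(R)=0$, identify $p^{-1}(R)$ with $S$ and take $S_0=S$.

Otherwise, identify the part $R\times[0,1]$ of (2.2) with $S$. We may regard $q^{-1}(R)$ as a subset of $R\times\mathbb N$. The Borel set
$$\{x\in S:\ \alpha_{(p(x),l)}\{x\}>0\text{ for some }l\le m_q(p(x))\}$$
contains all diagonal atoms. It meets each level set of $p$ in a countable set, so it is null by Fubini's theorem. Let $S_0$ be its complement. ∎

For a type II set, $\lambda_p|_R$ is atomless. After normalization we identify $R$ with $S$, so that $p:S\to R$ is a bijection. Put
$$Z_m=L^{p(\cdot)}(S\times\{1,\dots,m\}),\qquad Z=Z_1.$$
We regard elements of $Z_m$ as $\mathbb R^m$-valued functions. The norm of $f$ is the $Z$-norm of $x\mapsto|f(x)|_{p(x)}$, where $|\cdot|_r$ denotes the $\ell_r$ norm.

By Lemma 2.1, $Z_m$ is isometric to a $1$-complemented subspace of $X$. After a change of density, the band of $Y$ over $R$ is $Z_n$. Thus there are no diagonal atoms for $t\notin q^{-1}(R)$, and for $t=(x,l)$ the only possible diagonal atom is $x$.

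**Lemma 4.3.** *Let $A:Z_m\to Y$. Let $\alpha^i$ be a kernel of $f\mapsto A(fe_i)$, and put $a_{il}(x)=\alpha^i_{(x,l)}\{x\}^{1/2}$. Then, a.e.,*
$$\sum_{i\le m,\ l\le n}a_{il}^2\le K_G^2\|A\|^2\,m\,(n/m)^{\max(0,\,1-2/p)}.$$

*Proof.* Lemma 4.1(a), and its proof applied to all $i$ together, give
$$\|\alpha^i_t(E)^{1/2}\|\le K_G\|A\|\|1_E\|,\qquad\Big\|\Big(\sum_i\alpha_t^i(E)\Big)^{1/2}\Big\|\le K_G\|A\|\,\|m^{1/p}1_E\|.$$
We have $1_E(x)a_{il}(x)^2\le\alpha^i_{(x,l)}(E)$. An inequality $\|1_Ef\|\le\|1_Eg\|$ for all $E$ implies $|f|\le|g|$ a.e. Therefore
$$|(a_{il})_l|_p\le K_G\|A\|,\qquad\Big|\Big(\big(\textstyle\sum_ia_{il}^2\big)^{1/2}\Big)_l\Big|_p\le K_G\|A\|m^{1/p}.$$
Where $p\le2$, use the first estimate and $|y|_2\le|y|_p$. Where $p>2$, use the second and $|y|_2\le n^{1/2-1/p}|y|_p$. ∎

## 5. Necessity in Theorem A

We first work under the following hypothesis, in which $Y=0$ is allowed.

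**(H)** We have $p^+<s<2$ and $q\le s$, and either $p\equiv1$ or $p^->1$. The operators $A:X\to Y$ and $B:Y\to X$ are such that $\mathrm{Id}_X-BA$ factors through an $s$-convex Banach lattice.

Put $D=B^*:L^{p'(\cdot)}\to L^{q'(\cdot)}$, so that $\|D\|\le2\|B\|$. Hypothesis (H) passes to the complemented subspaces of $X$ described in §4, by composing with the inclusion and the projection.

**Proposition 5.1.** *Under (H), there is no type I set. On type II sets, (4.3) holds with $M=C\|A\|\|B\|$, where $C$ is an absolute constant.*

### 5.1. Localization

Suppose (H) holds with $X=Z=L^{p(\cdot)}(S)$. Define
$$\gamma_{k,t}(E)=\sum_{I\in\mathcal D_k}A1_I(t)\,D1_I(t)\,\frac{|E\cap I|}{|I|}.$$

**Lemma 5.2.** *Using levels from any prescribed infinite set, one can construct kernels $\alpha$ of $A$ and $\beta$ of $D$ with common coefficients, so that the corresponding convex combinations of $\gamma_{k,t}$ converge weak\* a.e. to signed measures $\gamma_t$. Moreover:*

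*(a) For every cylinder $J$, the convergence to $\gamma_t(J)$ holds in $L_1(\nu)$.*

*(b) $\int\gamma_t(E)\,d\nu=|E|$ for every Borel set $E\subset S$.*

*(c) For a.e. $t$, the measure $\gamma_t$ is concentrated on the diagonal atoms of $\alpha_t$, and $\gamma_t\{x\}^2\le\alpha_t\{x\}\beta_t\{x\}$ for all $x$.*

*Proof.* Run the diagonal argument of Lemma 4.1 for $A$, for $D$, and for the functions $\sum_{I\in\mathcal D_k,\,I\subset J}|A1_I+D1_I|^2$. Polarization gives $\gamma_t$. This construction uses only step functions, so it also applies when $p'\equiv\infty$.

The measure $\alpha_t+2z\gamma_t+z^2\beta_t$ is positive for every real $z$. Hence
$$\gamma_t(E)^2\le\alpha_t(E)\beta_t(E).\tag{5.1}$$
In particular, $|\gamma_t|(S)\le(\alpha_t(S)\beta_t(S))^{1/2}$, which is integrable.

(a) Put $h_k(t)=\alpha_{k,t}(S)^{1/2}$. By (2.1), the functions $h_k^q$ are bounded in $L_1$. If they were not uniformly integrable, there would be $\varepsilon>0$, indices $k_i$ and disjoint sets $F_i$ with $\int_{F_i}h_{k_i}^q\ge\varepsilon$. Then, for all $N$,
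$$\varepsilon N\le\rho\Big(\Big(\sum_{i\le N}h_{k_i}^2\Big)^{1/2}\Big)\le(1+K_G\|A\|\sqrt N)^s.$$
This is impossible because $s<2$. Thus $\sup_k\|h_k1_F\|\to0$ as $\nu(F)\to0$.

Now $|\gamma_{k,t}(J)|\le h_k(t)(\sum_I|D1_I(t)|^2)^{1/2}$, and the last factor is bounded in $L^{q'(\cdot)}$. So the functions $\gamma_{k,t}(J)$ are uniformly integrable, and (a) follows.

(b) Write $\mathrm{Id}-BA=B_1A_1$, with factorization through an $s$-convex lattice $W$. The dual $W^*$ is $s'$-concave, and $s'>2$. By (2.1), the sums $\sum_{I\in\mathcal D_k}\|B_1^*1_I\|^{s'}$ are bounded. Hölder's inequality gives
$$\sum_{I\in\mathcal D_k}|\langle A_11_I,B_1^*1_I\rangle|\le C\Big(\sum_{I\in\mathcal D_k}\|1_I\|^s\Big)^{1/s}\le C2^{k(1/s-1/p^+)}\longrightarrow0.$$
Consequently $\int\gamma_{k,t}(J)\,d\nu\to|J|$. By (a), assertion (b) holds for cylinders, and hence for all Borel sets.

(c) By Lemma 4.1(c) and (5.1), $\gamma_t$ is concentrated on the common atoms of $\alpha_t$ and $\beta_t$. At such an atom, Lemma 4.1(b) for $A$ gives $p(x)\ge q(t)$. If $p\equiv1$, this forces equality. Otherwise, Lemma 4.1(b) for $D$ gives $p'(x)\ge q'(t)$, which again forces equality. ∎

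### 5.2. Type I sets and the multiplicity bound

If a type I set existed, Lemmas 4.2 and 5.2 would give
$$1=|S_0|=\int\gamma_t(S_0)\,d\nu=0.$$

Now take a type II set. Since $\lambda_p$ is atomless on it, we are in the case $p^->1$. We may assume $X=Z_m$.

For each $i\le m$, apply Lemma 5.2 to the operators $f\mapsto A(fe_i)$ and $h\mapsto(Bh)_i$. Define $a_{il}$ from $\alpha^i$, and $b_{il}$ from $\beta^i$, as in Lemma 4.3. Parts (b) and (c) of Lemma 5.2 give
$$1=\sum_l\gamma^i_{(x,l)}\{x\}\le\sum_la_{il}(x)b_{il}(x)\quad\text{a.e.}$$
Sum over $i$, use Cauchy–Schwarz, and apply Lemma 4.3 to both $A$ and $D$. We obtain
$$m\le K_G^2\|A\|\|D\|\,m\,(n/m)^{1/2-1/p'}.$$
Since $1/2-1/p'=1/p-1/2$, this is the first estimate in (4.3).

### 5.3. Rigidity near the endpoint

It remains to bound $r'$. Suppose that $p'\ge N$ on a type II set, where $N\ge2$ is an integer. We shall prove
$$N\le160\|A\|\|D\|.\tag{5.2}$$
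Non-null subsets of type II sets again have type II, so this will complete the proof of Proposition 5.1.

Again assume $X=Z_m$. Let $Q$ denote restriction to $S\times\{1,\dots,n\}$, both in $Y$ and in its dual. Scalar functions on $S$ act on these bands by multiplication. Put
$$u_k=\sum_{I\in\mathcal D_k}\varepsilon_I1_I,$$
where the signs $\varepsilon_I$, over all levels, are independent and uniform.

**Step 1: a direction in which the diagonal part of $A$ vanishes.** The operators
$$f\longmapsto\sum_{I\in\mathcal D_k}1_IQA(1_If)=\mathbb E\,u_kQA(u_kf)$$
from $Z_m$ to $Z_n$ have norm at most $\|A\|$. Both spaces are separable and reflexive. Along a subsequence, these operators therefore converge in the weak operator topology to an operator $\hat A$.

The operator $\hat A$ commutes with multiplication by step functions, and hence by bounded Borel functions. It thus acts on bounded functions as a measurable $n\times m$ matrix $\hat A(x)$. Since $m>n$, we can choose measurable vectors $v(x),w(x)\in\mathbb R^m$ with
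$$\hat A(x)v(x)=0,\qquad |v(x)|_{p(x)}=|w(x)|_{p'(x)}=v(x)\cdot w(x)=1.$$

Replace $A$ by $f\mapsto A(fv)$ and $B$ by $h\mapsto w\cdot Bh$. Then (H) holds with $X=Z$, and the norms of $A$ and $D$ have not increased. Along a further subsequence $\mathbb K$, we have weak convergence
$$\xi_k:=\sum_{I\in\mathcal D_k}1_IQA1_I\to0,\qquad\zeta_k:=\sum_{I\in\mathcal D_k}1_IQD1_I\to\zeta,$$
where $\|\zeta\|\le\|D\|$.

**Step 2: test functions.** Fix $j$. For $k>j$ and $I\in\mathcal D_k$, let $J(I)\in\mathcal D_j$ be the cylinder containing $I$. Define
$$\psi_I=1_{J(I)}QD1_I-1_I\zeta,\qquad\phi_{j,k}=\sum_{I\in\mathcal D_k}\varepsilon_I\psi_I,\qquad\tau_{j,k}=\sum_{I\in\mathcal D_k}\langle QA1_I,\psi_I\rangle.$$
We have $\phi_{j,k}=\sum_{J\in\mathcal D_j}1_JQD(1_Ju_k)-u_k\zeta$. Averaging over signs as in Step 1 bounds the norm of the first term by $\|D\|$. Therefore
$$\|\phi_{j,k}\|\le2\|D\|\ \text{ for every choice of signs},\qquad\mathbb E\,u_k\phi_{j,k}=\zeta_k-\zeta.\tag{5.3}$$

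Furthermore,
$$\tau_{j,k}=\sum_{J\in\mathcal D_j}\int_{J\times\{1,\dots,n\}}\gamma_{k,t}(J)\,d\nu-\langle\xi_k,\zeta\rangle.$$
The last term tends to $0$ along $\mathbb K$, and the first is bounded. Take any subsequence along which the first term converges, and apply Lemma 5.2 with those levels. By (c), $\gamma_t(J)=0$ for a.e. $t$ outside $J\times\{1,\dots,n\}$. By (a) and (b), the limit is $\sum_J|J|=1$. Hence, for each fixed $j$,
$$\tau_{j,k}\longrightarrow1\qquad(k\to\infty,\ k\in\mathbb K).\tag{5.4}$$

**Step 3: a Riesz product.** Put $k_0=0$. We shall choose $k_1<\dots<k_N$ in $\mathbb K$ successively. Write
$$U_i=u_{k_i},\qquad\Phi_i=\phi_{k_{i-1},k_i},\qquad F_i=\prod_{l\le i}(1+U_l),\qquad\chi_i=2^{-i}F_{i-1}(1-U_i),$$
with $F_0=1$. The function $\chi_i$ is the indicator of $\{U_1=\dots=U_{i-1}=1,\ U_i=-1\}$. Thus the $\chi_i$ are disjoint.

To compute $\mathbb E\langle QAF_N,\chi_i\Phi_i\rangle$, first average over the levels above $k_i$. This replaces $F_N$ by $F_{i-1}+F_{i-1}U_i$. Terms that are odd in the signs of level $k_i$ have mean zero. By (5.3), what remains is
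$$2^{-i}\,\mathbb E\langle QA(F_{i-1}U_i),F_{i-1}\Phi_i\rangle-2^{-i}\,\mathbb E\langle QAF_{i-1},F_{i-1}(\zeta_{k_i}-\zeta)\rangle.$$

Each $\psi_I$ occurring in $\Phi_i$ is supported over $J(I)\in\mathcal D_{k_{i-1}}$, where $F_{i-1}$ is constant. Also $\mathbb EF_{i-1}(x)^2=2^{i-1}$ for every $x$. So the first term equals $\tau_{k_{i-1},k_i}/2$.

The second term tends to $0$ as $k_i\to\infty$, because $F_{i-1}$ has only finitely many outcomes. By (5.4), we can choose each $k_i$ so that
$$\mathbb E\langle QAF_N,\chi_i\Phi_i\rangle\ge1/4.$$

Put $G=\sum_{i\le N}\chi_i\Phi_i$. Since $p'\ge N$, the dual of $Z_n$ is $N$-convex with constant $1$. Disjointness and (5.3) give
$$\|G\|\le2N^{1/N}\|D\|\le4\|D\|.$$
Since $N(p-1)\le2$, we have $F_N^p\le4F_N$. Hence $\mathbb E\|F_N\|\le1+\mathbb E\rho(F_N)\le5$. Combining these estimates,
$$N/4\le\mathbb E\langle QAF_N,G\rangle\le2\cdot5\|A\|\cdot4\|D\|.$$
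This proves (5.2) and Proposition 5.1. ∎

### 5.4. Arbitrary exponents

Let $p$ and $q$ be arbitrary. Suppose that $A:X\to Y$ and $B:Y\to X$ satisfy $BA=\mathrm{Id}$.

First restrict $X$ to a band $\{p=1\}$ or $\{a\le p\le b\}$, where $1<a\le b<2$. Choose $s<2$ above the range of $p$ on this band. The band $\{q>s\}$ of $Y$ is $s$-convex. Thus (H) holds with target band $\{q\le s\}$, and Proposition 5.1 applies.

Next restrict $X$ to $\{a\le p\le b\}$, where $2<a\le b<\infty$. We use the dual factorization $A^*B^*=\mathrm{Id}$. Choose $s$ with $2<s'<a$. The dual of the band $\{q\le s'\}$ is $s$-convex.

Let $V$ be the band $\{q>s'\}$. Let $V_0$ be the closure of the functions in $V$ supported on sets where $q$ is bounded. The norm of the quotient lattice $V/V_0$ is $\lim_N\|f1_{\{q>N\}}\|$. Since
$$\|(|f|\vee|g|)1_{\{q>N\}}\|\le2^{1/N}\max\big(\|f1_{\{q>N\}}\|,\|g1_{\{q>N\}}\|\big),$$
this quotient is an M-space. Its dual $V_0^\perp$ is therefore an $L_1$-space.

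By duality for bounded exponents and the Fatou property, each $\varphi\in V^*$ agrees on $V_0$ with a unique $g\in L^{q'(\cdot)}$, and $\|g\|\le\|\varphi\|$. Hence, with absolute constants,
$$V^*\cong L^{q'(\cdot)}(\{q>s'\})\oplus V_0^\perp.$$

The range of $B^*$ is separable. Its component in $V_0^\perp$ lies in a separable closed sublattice, which is isometric to a $1$-complemented subspace of $L_1[0,1]$. We may therefore replace $V_0^\perp$ by $L_1[0,1]$ in the factorization.

Now (H) holds for $X^*$, with target exponent $q'$ on $\{q>s'\}$ and $1$ on an added copy of $[0,1]$. Over $[b',a']$, the measure classes and multiplicities are the original ones, transported by $r\mapsto r'$. The estimates (4.3) are invariant under this map.

Countably many of these bands cover $\{p\ne2\}$. On each, Proposition 5.1 excludes type I sets and gives (4.3) with $M=C\|A\|\|B\|$, where $C$ is absolute. Hence $p\preceq q$. This proves necessity in (i). Applying it in both directions proves necessity in (ii). Theorem A is proved. ∎

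## 6. Proof of Theorem B

Without a projection, we need a substitute for Lemma 5.2.

**Lemma 6.1.** *Let $Z=L^{p(\cdot)}(S)$, where $2<a\le p\le b<\infty$. Let $q$ be bounded, and suppose $A:Z\to Y$ satisfies $\|Af\|\ge\|f\|$. Let $\alpha$ be a kernel of $A$, and let $\alpha_t^0$ be the restriction of $\alpha_t$ to its diagonal atoms. Then*
$$\|\alpha_t^0(E)^{1/2}\|_Y\ge c\|1_E\|_Z$$
*for all Borel sets $E$, where $c>0$ depends only on $Y$.*

*Proof.* Fix $2<s<a$. Put $T_+=\{q>s\}$ and $A_-=1_{\{q\le s\}}A$. For bounded Borel $f$, define the seminorms
$$\theta(f)=\Big\|1_{T_+}\Big(\int f^2d\alpha_t\Big)^{1/2}\Big\|,\qquad\eta(f)=\sup\Big\{\Big\|\Big(\sum_l|A_-g_l|^2\Big)^{1/2}\Big\|:\sum_lg_l^2\le f^2\Big\},$$
where the supremum is over finite families. The band $\{q\le s\}$ is $s$-concave, and $s>2$. Hence (2.1) gives
$$\Big(\sum_i\eta(f_i)^s\Big)^{1/s}\le C\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|.\tag{6.1}$$

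We claim that
$$c_0\|f\|\le\theta(f)+\eta(f),\tag{6.2}$$
where $c_0>0$ depends only on $Y$. Since $Y$ has finite concavity, the comparison of square functions with random sums gives
$$c_0\Big\|\Big(\sum g_l^2\Big)^{1/2}\Big\|\le\Big\|\Big(\sum|Ag_l|^2\Big)^{1/2}\Big\|.$$

For a step function $f$, apply this to the families in (4.2). On $T_+$, the left sides of the first identity in (4.2) converge a.e. and are bounded in the reflexive space $L^{q(\cdot)/2}(T_+)$. They therefore converge weakly, and further convex combinations converge in norm. Those combinations again have the form (4.2). This proves (6.2) for step functions. Dominated convergence and (6.1) extend it to bounded Borel functions.

Now take the random colouring of $\mathcal D_j$ from §4, and put
$$f_i=N^{1/p}1_{E\cap E_i}.$$
We shall let $j\to\infty$ and then $N\to\infty$. By (4.1), $\rho(f_1/z)\to\rho(1_E/z)$ in probability for every $z>0$. Thus
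$$\liminf_j\mathbb E\|f_1\|\ge\|1_E\|.$$
By (6.1) and the symmetry between colours, $\mathbb E\eta(f_1)\le CN^{1/a-1/s}$. This tends to $0$ as $N\to\infty$.

By Lemma 4.1(b), we can write $\alpha_t=\alpha_t^c+\alpha_t^++\alpha_t^0$, where $\alpha_t^+$ consists of the atoms with $p(x)>q(t)$. The corresponding seminorms satisfy $\theta\le\theta^c+\theta^++\theta^0$. By (4.1) and dominated convergence,
$$\limsup_j\mathbb E\theta^c(f_1)\le N^{1/a-1/2}\|\alpha_t(S)^{1/2}\|.$$
This also tends to $0$ as $N\to\infty$.

Let $t\in T_+$, and let $\kappa_t$ be either $\alpha_t^+$ or $\alpha_t^0$. Jensen's inequality gives
$$\mathbb E\Big(\int f_1^2\,d\kappa_t\Big)^{q(t)/2}\le\kappa_t(E)^{q(t)/2-1}\int_EN^{q(t)/p(x)-1}\,d\kappa_t(x).\tag{6.3}$$

For $\kappa=\alpha^+$, the right side tends to $0$ as $N\to\infty$. It is dominated by the integrable function $\alpha_t(S)^{q(t)/2}$. So $\mathbb E\theta^+(f_1)\to0$, uniformly in $j$.

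For $\kappa=\alpha^0$, the right side equals $\alpha_t^0(E)^{q(t)/2}$. Take $z>\theta^0(1_E)$, multiply (6.3) by $z^{-q(t)}$, and integrate over $T_+$. The inequality $\|g\|\le1+\rho(g)$ gives $\mathbb E\theta^0(f_1)\le2z$.

Taking expectations in (6.2) and passing to the two limits now gives $c_0\|1_E\|\le2\theta^0(1_E)$. ∎

**Proof of Theorem B.** Sufficiency follows from Theorem A.

For necessity, normalize the embedding so that $\|Af\|\ge\|f\|$. Restrict it to a band $\{a\le p\le b\}$ with $2<a\le b<\infty$. A type I set is impossible, by Lemma 4.2 and Lemma 6.1 with $E=S_0$.

On a type II set, restrict $A$ to $Z_m$ and apply Lemma 6.1 to each operator $f\mapsto A(fe_i)$. In the notation of Lemma 4.3, this gives
$$\big\|1_E\,|(a_{il})_l|_p\big\|\ge c\|1_E\|\quad\text{for all }E.$$
Since $p>2$, it follows that $|(a_{il})_l|_2\ge|(a_{il})_l|_p\ge c$ a.e. Lemma 4.3 now yields
$$c^2m\le K_G^2\|A\|^2\,m\,(n/m)^{1-2/p}.$$
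This is the first estimate in (4.3), with a constant independent of the band. The second holds because $2<r\le q^+$ a.e. on every type II set. Hence $p\preceq q$.

Finally, take $p\equiv r>2$. Absolute continuity then means $\nu\{q=r\}>0$. In that case $m_q(r)=\mathfrak c$, so the multiplicity condition is automatic. ∎

**Remark.** Theorems A and B also hold for complex scalars. Sufficiency follows by complexification. For necessity, regarding the complex spaces as real spaces doubles both multiplicities, and this does not change the relation $\preceq$.
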